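\documentclass[11pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hX}{\widehat{X}}

\title{Solubilizers and soluble hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabatini recently proved that, for an element $x$ of a finite group, the order of the normalizer of $\langle x\rangle$ divides the cardinality of the solubilizer of $x$.
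We replace $\langle x\rangle$ by the intersection of the maximal soluble subgroups containing it, which can give a much larger divisor, and we replace the cardinality by the sum of an arbitrary character.
The result holds for solubilizers of subgroups, and in this generality we determine which properties can take the place of solubility in Sabatini's theorem.
We also disprove a conjecture of Mousavi, Poozesh and Zamani on solubilizers of $2$-power cardinality.
\end{abstract}

\maketitle

\section{Introduction}

Given a subgroup $X$ of a finite group $G$, its \emph{solubilizer} is
\[
\Sol_G(X):=\{g\in G : \langle X,g\rangle \text{ is soluble}\},
\]
and we write $\Sol_G(x)$ when $X=\langle x\rangle$.
This set need not be a subgroup, but Hai-Reuven \cite{HR13} discovered that $|\Sol_G(x)|$ is a multiple of $|C_G(x)|$.
Mousavi, Poozesh and Zamani \cite[Conjecture~3]{MPZ25} predicted the same for the normalizer of $\langle x\rangle$.
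After partial results in \cite{ACSS25,Mou26}, Sabatini \cite[Theorem~1.1]{Sab26} confirmed this by showing that
\begin{equation}\label{eqSab}
|N_G(\langle x\rangle)\cap K| \qquad\text{divides}\qquad |\Sol_G(x)\cap K|
\end{equation}
for every $K\leqslant G$.

Our aim is to enlarge this divisor. For soluble $X$, we define the \emph{soluble hull} $\hX$ to be the intersection of the maximal soluble subgroups of $G$ that contain $X$.

\begin{theorem}\label{thMain}
Let $G$ be a finite group, $X\leqslant G$ a soluble subgroup, and $K\leqslant G$. Then
\[
|N_G(\hX)\cap K| \qquad\text{divides}\qquad |\Sol_G(X)\cap K|.
\]
More generally, for every complex character $\chi$ of $K$, the sum
\[
\sum_{g\in \Sol_G(X)\cap K}\chi(g)
\]
is an integer divisible by $|N_G(\hX)\cap K|$.
\end{theorem}

The group $N_G(\hX)$ contains both $N_G(X)$ and the soluble radical of $G$, so (\ref{eqSab}) follows.
It is the full stabilizer of the set of maximal soluble subgroups containing $X$, and it equals $\Sol_G(X)$ whenever the latter is a subgroup.
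The gain is easy to see in linear groups.

\begin{corollary}\label{corLin}
Let $F$ be a field, $G\leqslant\GL_n(F)$ a finite group, and $x\in G$. Suppose that every prime divisor of the order of $x$ is greater than $n+1$.
Then $|\Sol_G(x)|$ is divisible by the order of the normalizer in $G$ of the algebra $F[x]$.
\end{corollary}

For suitable diagonal elements of $\GL_n(q)$ this gives the divisor $n!\,(q-1)^n$, where (\ref{eqSab}) gives $(q-1)^n$.

Sabatini observed that (\ref{eqSab}) becomes false if ``soluble'' is changed to ``metabelian''. We determine which changes are allowed, for each group and each prime separately, when $X$ ranges over all subgroups.
For a set $\F$ of subgroups of $G$, put
\[
\F(X):=\{g\in G:\langle X,g\rangle\in\F\}.
\]
As usual, $n_p$ is the $p$-part of $n$, and $O^p(S)$ is the smallest normal subgroup of $S$ of $p$-power index.

\begin{theorem}\label{thFam}
Let $G$ be a finite group, $p$ a prime, and $\F$ a set of subgroups of $G$ closed under conjugation. The following are equivalent:
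\begin{itemize}
\item[(i)] $|N_G(X)|_p$ divides $|\F(X)|$ for all $X\leqslant G$;
\item[(ii)] $|N_G(X)\cap K|_p$ divides $|\F(X)\cap K|$ for all $X,K\leqslant G$;
\item[(iii)] for all $S\leqslant G$, we have $S\in\F$ if and only if $O^p(S)\in\F$.
\end{itemize}
\end{theorem}

Hence $|N_G(X)|$ divides $|\F(X)|$ for all $X$ exactly when membership in $\F$ depends only on the last term of the derived series. The $\pi$-separable subgroups form such a family, and the soluble subgroups form the smallest one that contains the trivial subgroup.

Finally, \cite[Conjecture~1]{MPZ25} asserts that if $G$ is insoluble and $|\Sol_G(x)|$ is a power of $2$, then $\Sol_G(x)$ is a subgroup. It is proved there when $|\Sol_G(x)|=16$. We show that it fails in general.

\begin{theorem}\label{thCounter}
For each $m\geq2$, the group $G=\PGL_2(7)\wr C_m$ has an element $x$ with
\[
|\Sol_G(x)|=(m+2)\,16^m.
\]
If $m+2$ is a power of $2$, then $\Sol_G(x)$ has $2$-power cardinality and is not a subgroup.
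\end{theorem}

In place of the induction in \cite{Sab26}, we use a partition of a group due to Klyachko and Mkrtchyan \cite{KM17}, which does not seem to have been applied to solubilizers before.
One natural question is left open: we do not know whether $N_G(\hX)$ can be replaced by the normalizer of the set $\Sol_G(X)$. See Remark~\ref{remOpen}.

\section{Preliminaries}

From now on $G$ is a finite group, and $R(G)$ is its soluble radical. For $X,U\leqslant G$ we write $X^U=\langle X^u:u\in U\rangle$.
By a theorem of Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{GKPS06}, we have $\Sol_G(x)=G$ if and only if $x\in R(G)$.
This depends on the classification of finite simple groups. We use it only for the equality case of Lemma~\ref{lemHull}(c) and in Remark~\ref{remOpen}, so the four numbered results above do not rely on it.

\begin{lemma}\label{lemHull}
Let $X\leqslant G$ be soluble.
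\begin{itemize}
\item[(a)] If $X\leqslant Y\leqslant\hX$, then $\Sol_G(Y)=\Sol_G(X)$ and $N_G(Y)\leqslant N_G(\hX)$.
\item[(b)] A subgroup $Y$ lies in $\hX$ if and only if $\langle M,Y\rangle$ is soluble for every soluble subgroup $M\geqslant X$. In particular $R(G)\leqslant\hX$.
\item[(c)] $N_G(\hX)\subseteq\Sol_G(X)$, with equality if and only if $\Sol_G(X)$ is a subgroup.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\M(X)$ be the set of maximal soluble subgroups containing $X$. Its union is $\Sol_G(X)$ and its intersection is $\hX$.
In (a) we have $\M(Y)=\M(X)$, and $N_G(Y)$ permutes this set, so both claims follow.

If $Y\leqslant\hX$ and $M\geqslant X$ is soluble, then $M$ and $Y$ lie in a common member of $\M(X)$. For the converse in (b), let $M$ run over $\M(X)$.

If $g$ normalizes $\hX$, then $\hX\langle g\rangle$ is soluble, which gives the inclusion in (c).
Suppose that $A=\Sol_G(X)$ is a subgroup. Then $X\leqslant R(A)$ by \cite{GKPS06}. Every soluble $M\geqslant X$ lies in $A$, so $R(A)\leqslant\hX$ by (b). Now (a) with $Y=R(A)$ gives $A\leqslant N_G(\hX)$.
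\end{proof}

Let $H\leqslant K\leqslant G$. Two elements $g,b\in K$ are \emph{$H$-similar} if there is $h\in H$ such that
\[
Hb^i=Hg^ih \qquad\text{for all } i\in\mathbb Z.
\]
This is an equivalence relation on $K$. The definition and the next lemma are the case of the infinite cyclic group in \cite[Section~4]{KM17}. We include the short proof.

\begin{lemma}[Klyachko--Mkrtchyan]\label{lemKM}
Let $g\in K$ and $T=\bigcap_{i\in\mathbb Z}H^{g^i}$. The $H$-similarity class of $g$ is the union of the sets $(Tg)^h$ with $h\in H$. There are $|H:T|$ such sets, and they are pairwise disjoint. In particular, the class has exactly $|H|$ elements.
\end{lemma}

\begin{proof}
For $b\in K$, consider the sequence of cosets $\tau(b)=(Hb^i)_{i\in\mathbb Z}$.
The group $H$ acts on such sequences by right multiplication, and $\tau(b^h)=\tau(b)h$. The class of $g$ is the preimage under $\tau$ of the $H$-orbit of $\tau(g)$.

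The stabilizer in $K$ of the coset $Hg^i$ is $H^{g^i}$. So the stabilizer of $\tau(g)$ is $T$, and the orbit has length $|H:T|$.
Moreover $\tau(b)=\tau(g)$ if and only if $Hg^ib=Hg^{i+1}$ for all $i$, that is, $bg^{-1}\in T$.
Hence the preimage of $\tau(g)h$ is $(Tg)^h$.
\end{proof}

\section{Normal closures and the larger divisor}

The isomorphism type of $\langle X,g\rangle$ may vary along a similarity class, even when $H$ normalizes $X$. The normal closure of $X$ in this group behaves better.

\begin{lemma}\label{lemClass}
Let $X,K\leqslant G$, $H\leqslant N_G(X)\cap K$ and $g\in K$. Let $B$ be the $H$-similarity class of $g$, and let $T$ be as in Lemma~\ref{lemKM}.
\begin{itemize}
\item[(a)] $T$ normalizes each $X^{g^i}$. If $h\in H$ and $b\in(Tg)^h$, then $X^{\langle b\rangle}=(X^{\langle g\rangle})^h$.
\item[(b)] For every character $\chi$ of $K$, the number $\frac1{|H|}\sum_{b\in B}\chi(b)$ is an algebraic integer.
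\end{itemize}
\end{lemma}

\begin{proof}
We have $T\leqslant H^{g^i}\leqslant N_G(X^{g^i})$. If $b\in(Tg)^h$, then $Hb^i=Hg^ih$, and so $X^{b^i}=X^{g^ih}$ for all $i$. This proves (a).

Since $\chi$ is a class function, Lemma~\ref{lemKM} gives
\begin{equation}\label{eqTrace}
\frac1{|H|}\sum_{b\in B}\chi(b)=\frac1{|T|}\sum_{t\in T}\chi(tg).
\end{equation}
Let $V$ afford $\chi$. The element $\frac1{|T|}\sum_{t\in T}t$ projects $V$ onto $C_V(T)$, and it commutes with $g$ because $g$ normalizes $T$.
So (\ref{eqTrace}) is the trace of $g$ on $C_V(T)$, which is a sum of roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
Let $H=N_G(\hX)\cap K$ and $A=\Sol_G(X)\cap K$. By Lemma~\ref{lemHull}(a), $A=\Sol_G(\hX)\cap K$.
The subgroup $\hX^{\langle g\rangle}$ is normal in $\langle\hX,g\rangle$ with cyclic quotient, and therefore
\[
A=\{g\in K:\hX^{\langle g\rangle}\text{ is soluble}\}.
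\]
By Lemma~\ref{lemClass}(a) applied to $\hX$, the set $A$ is a union of $H$-similarity classes. Thus $\frac1{|H|}\sum_{g\in A}\chi(g)$ is an algebraic integer by Lemma~\ref{lemClass}(b).

For each $k$ coprime to $|G|$, the map $g\mapsto g^k$ permutes $A$. So this number is fixed by every automorphism of the $|G|$-th cyclotomic field, and it is a rational integer. The trivial character gives the first assertion.
\end{proof}

\begin{remark}
The statement on characters says that the function sending $g\in K$ to the number of $K$-conjugates $Y$ of $\hX$ with $\langle Y,g\rangle$ soluble is a generalized character of $K$. Indeed, its inner product with $\overline\chi$ is $\frac1{|H|}\sum_{g\in A}\chi(g)$.

The proof also splits the solubilizer into smaller pieces with the same divisibility. The class of $g$ lies in $HgH$, so $|H|$ divides $|A\cap HgH|$ for every $g\in K$.
Similarly, Lemma~\ref{lemClass}(a) shows that $|N_G(X)|$ divides the number of $g\in G$ for which $X^{\langle g\rangle}$ has a given derived length. This repairs the approach by derived length considered in \cite{Sab26}, which fails when the length of $\langle X,g\rangle$ is used.
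\end{remark}

\begin{corollary}\label{corTuples}
Let $X\leqslant G$ be soluble and $d\geq1$. The number of tuples $(g_1,\ldots,g_d)\in G^d$ such that $\langle X,g_1,\ldots,g_d\rangle$ is soluble is divisible by $|N_G(\hX)|\,|\hX|^{d-1}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemHull}(b) we can assume $X=\hX$. For a tuple of cosets $c=(Xg_2,\ldots,Xg_d)$, let $Y_c=\langle X,g_2,\ldots,g_d\rangle$. The number in question is $|X|^{d-1}\sum_c|\Sol_G(Y_c)|$.
The group $H=N_G(X)$ acts on the tuples $c$ by conjugation, and the stabilizer $H_c$ normalizes $Y_c$. So $|H_c|$ divides $|\Sol_G(Y_c)|$, by Theorem~\ref{thMain} if $Y_c$ is soluble and trivially otherwise. Hence the sum over each $H$-orbit is a multiple of $|H|$.
\end{proof}

\begin{remark}\label{remOpen}
If every subgroup of $G$ is $d$-generated, then the set of tuples in Corollary~\ref{corTuples} determines $\M(X)$, so its stabilizer under conjugation is exactly $N_G(\hX)$.
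For $d=1$, let $J$ be the normalizer of the set $\Sol_G(X)$. Then
\[
N_G(\hX)\leqslant J\subseteq\Sol_G(X).
\]
To see the second inclusion, note that $\Sol_G(X)=\Sol_G(X^j)$ is a union of cosets of $X^j$ for every $j\in J$, so it contains $X^J$. Then $X\leqslant R(X^J)$ by \cite{GKPS06}, and $X^J$ is soluble.

We have not been able to decide whether $J=N_G(\hX)$ always holds, nor whether $|J|$ divides $|\Sol_G(X)|$. The first question resembles a conjecture of Cameron, Lucchini and Roney-Dougal \cite{CLR18} on elements with the same neighbours in the generating graph.
\end{remark}

\subsection{The hull in linear groups}

We need two classical results. By It\^o's theorem \cite{Ito53}, a finite soluble subgroup of $\GL_n(\mathbb C)$ has a normal abelian Sylow $r$-subgroup for every prime $r>n+1$.
By the Fong--Swan theorem \cite[Theorem~10.1]{Nav98}, every irreducible Brauer character of a finite soluble group is the restriction of an ordinary irreducible character.

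\begin{proof}[Proof of Corollary~\ref{corLin}]
Let $X=\langle x\rangle$ and $Y=G\cap F[x]$. Then $Y$ is a subgroup containing $X$, and the normalizer of $F[x]$ in $G$ normalizes $Y$.
By Theorem~\ref{thMain} and Lemma~\ref{lemHull}, it is enough to show that $\langle M,Y\rangle$ is soluble for every soluble $M\leqslant G$ containing $x$.

Let $\overline F$ be an algebraic closure of $F$, and take a composition series of the $\overline FM$-module $\overline F^{\,n}$. Its terms are $Y$-invariant, because the elements of $Y$ are polynomials in $x$.
The elements of $\langle M,Y\rangle$ acting trivially on all factors form a nilpotent normal subgroup. So we fix a factor, write $M_0$ and $Y_0$ for the groups induced on it, and prove that $\langle M_0,Y_0\rangle$ is soluble.

The group $M_0$ has a faithful irreducible representation of degree at most $n$ over $\overline F$. Hence it has a faithful complex representation of the same degree. This is clear in characteristic zero. In positive characteristic we take a Fong--Swan lift, whose kernel acts trivially on the reduction and is therefore trivial.
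By It\^o's theorem, the Sylow subgroups of $M_0$ for the primes greater than $n+1$ generate a normal abelian subgroup $Q$, and $Q$ contains the image of $x$.
The $\overline F$-span of $Q$ is a commutative algebra which contains $Y_0$ and is normalized by $M_0$. Thus $Y_0^{M_0}$ is abelian, and $\langle M_0,Y_0\rangle=Y_0^{M_0}M_0$ is soluble.
\end{proof}

For example, let $G=\GL_n(q)$ with $n\geq2$, let $\zeta\in\mathbb F_q^\times$ have prime order $r>n+1$, and let $x=\mathrm{diag}(1,\zeta,\ldots,\zeta^{n-1})$.
Since $\det x$ has order $r$, no other power of $x$ is conjugate to $x$. So $N_G(\langle x\rangle)=C_G(x)$ has order $(q-1)^n$.
On the other hand, $\mathbb F_q[x]$ is the algebra of diagonal matrices, and its normalizer has order $n!\,(q-1)^n$.

\section{Other families of subgroups}

The families in Theorem~\ref{thFam}(iii) go back to Dress \cite{Dre69}: they correspond to the idempotents of the Burnside ring localized at $p$. For the family of $\pi$-subgroups with $p\in\pi$, statement (i) follows from van der Lee's extension of Frobenius' theorem \cite[Section~6]{vdL19}. Our proof is direct, but the subgroups $U^*$ below are borrowed from the theory of the Burnside ring.

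\begin{proof}[Proof of Theorem~\ref{thFam}]
It is clear that (ii) implies (i).

Assume (iii), and let $H$ be a Sylow $p$-subgroup of $N_G(X)\cap K$. To obtain (ii), we show that $\F(X)\cap K$ is a union of $H$-similarity classes.
This set is normalized by $H$. So, by Lemma~\ref{lemKM} and (iii), it suffices to prove that $O^p(\langle X,g\rangle)$ and $O^p(\langle X,tg\rangle)$ are conjugate whenever $g\in K$ and $t\in T=\bigcap_iH^{g^i}$.

By Lemma~\ref{lemClass}(a), the subgroup $E=X^{\langle g\rangle}$ equals $X^{\langle tg\rangle}$ and is normalized by $T$.
Let $C_1$ and $C_2$ be the Hall $p'$-subgroups of $\langle g\rangle$ and $\langle tg\rangle$. They have the same image in $T\langle g\rangle/T$, so both are complements to the normal $p$-subgroup $T$ in $TC_1$. By the Schur--Zassenhaus theorem, $C_2=C_1^s$ for some $s\in T$.
Now $EC_1$ is normal of $p$-power index in $\langle X,g\rangle=E\langle g\rangle$, and likewise $EC_2$ in $\langle X,tg\rangle$. Therefore
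\[
O^p(\langle X,tg\rangle)=O^p(EC_2)=O^p(EC_1)^s=O^p(\langle X,g\rangle)^s,
\]
and (ii) follows.

Finally, assume (i). For $U\leqslant G$, choose $U^*$ so that $U^*/O^p(U)$ is a Sylow $p$-subgroup of $N_G(O^p(U))/O^p(U)$. The conjugacy class of $U^*$ depends only on that of $O^p(U)$. Since $O^p(O^p(U))=O^p(U)$, the family
\[
\F^*:=\{U\leqslant G:U^*\in\F\}
\]
is closed under conjugation and satisfies (iii). By the above, it also satisfies (i). We finish by showing that $\F=\F^*$.

If not, let $X$ be a subgroup of largest order lying in exactly one of the two families. The sets $\F(X)$ and $\F^*(X)$ agree outside $X$. One of them contains $X$ and the other is disjoint from it, so their cardinalities differ by $|X|$.
By (i), $|N_G(X)|_p$ divides $|X|$, that is, $p$ does not divide $|N_G(X):X|$.
Since normalizers grow in $p$-groups, $X/O^p(X)$ is a Sylow $p$-subgroup of $N_G(O^p(X))/O^p(X)$. So $X^*$ is conjugate to $X$, and $X\in\F$ if and only if $X\in\F^*$, a contradiction.
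\end{proof}

\begin{remark}
Noncyclic subgroups are needed for the implication (i)$\Rightarrow$(iii). The family $\F$ of $2$-nilpotent subgroups violates (iii) in $\Alt(4)$ for $p=3$, and yet in every finite group
\[
|N_G(\langle x\rangle)\cap K| \qquad\text{divides}\qquad |\F(\langle x\rangle)\cap K|.
\]
Indeed, let $X=\langle x\rangle$, $H=N_G(X)\cap K$ and $g\in\F(X)\cap K$, and define $T$ and $E$ as above. Then $P=E/O_{2'}(E)$ is a $2$-group on which $g$ acts as a $2$-element.
Moreover $P$ is generated by $T$-invariant cyclic $2$-groups, so $T$ acts on it as a $2$-group. Hence each $tg\in Tg$ acts on $P$ as a $2$-element, and $\langle x,tg\rangle=E\langle tg\rangle$ is $2$-nilpotent. Now apply Lemma~\ref{lemKM}.
\end{remark}

\section{Wreath products and the counterexample}

In this section $C_m$ acts regularly on the factors of the base group $L^m$ of $L\wr C_m$.

\begin{lemma}\label{lemWr}
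Let $L$ be a finite group and $u,v\in L$. Suppose that $v$ lies in a unique maximal soluble subgroup $D$ of $L$, and that $u$ lies in exactly $k$ conjugates of $D$.
Let $m\geq2$, $G=L\wr C_m$ and $x=(u,v,\ldots,v)\in L^m$. Then
\[
|\Sol_G(x)|=|D|^{m-1}\,|\Sol_L(u)|+k(m-1)|D|^m.
\]
\end{lemma}

\begin{proof}
We have $\Sol_L(v)=D=N_L(D)$. So $\Sol_G(x)\cap L^m=\Sol_L(u)\times D^{m-1}$, which accounts for the first term.

Let $\mathcal W$ be the set of the $k$ subgroups $D_1\times D^{m-1}$, where $D_1$ is a conjugate of $D$ containing $u$. These are soluble and contain $x$, so their normalizers lie in $\Sol_G(x)$. We claim that, conversely, every soluble subgroup $M$ with $x\in M\not\leqslant L^m$ normalizes a member of $\mathcal W$.

Let $M_i$ be the projection of $M\cap L^m$ to the $i$-th factor. An element of $M$ that conjugates the $i$-th factor to the $j$-th does so through an inner automorphism of $L$, and it maps $M_i$ onto $M_j$.
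For $i\geq2$ we have $v\in M_i$, so $D_i:=D$ is the only maximal soluble subgroup of $L$ containing $M_i$.
Since $M$ moves the first factor, $M_1$ also lies in a unique maximal soluble subgroup $D_1$, which is conjugate to $D$ and contains $u$. By uniqueness, $M$ normalizes $D_1\times\cdots\times D_m$, as claimed.

An element $g\notin L^m$ normalizes at most one member of $\mathcal W$, because $D_1$ must be the image under $g$ of the copy of $D$ in another factor.
Each member of $\mathcal W$ is conjugate to $D^m$, whose normalizer $D\wr C_m$ has $(m-1)|D|^m$ elements outside $L^m$. This gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thCounter}]
Let $L=\PGL_2(7)$. By \cite{Atlas}, its maximal subgroups are $L'=\PSL_2(7)$, the groups $C_7\rtimes C_6$, and dihedral groups of orders $12$ and $16$. The maximal subgroups of $L'$ are the groups $C_7\rtimes C_3$ and $14$ copies of $\Sym(4)$.

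Let $D$ be dihedral of order $16$, let $v\in D$ have order $8$, and put $u=v^2$. By maximality, $D=N_L(\langle u\rangle)$.
As $u$ has order $4$, a soluble subgroup containing it lies in a dihedral group of order $16$ or in a copy of $\Sym(4)$. Such a dihedral group normalizes $\langle u\rangle$, and so equals $D$. It follows that $D$ is the unique maximal soluble subgroup containing $v$, and that $k=1$ in Lemma~\ref{lemWr}.

The $42$ elements of order $4$ in $L'$ are conjugate, and $\Sym(4)$ has six such elements. So $u$ lies in $14\cdot6/42=2$ copies of $\Sym(4)$.
In each of them the normalizer of $\langle u\rangle$ has order $8$, and hence is $D\cap L'$. This subgroup is maximal in $D$ and in both copies of $\Sym(4)$, so it is the intersection of any two of the three. Therefore
\[
|\Sol_L(u)|=16+2(24-8)=48.
\]
For $x=(u,v,\ldots,v)$, Lemma~\ref{lemWr} gives
\[
|\Sol_G(x)|=48\cdot16^{m-1}+(m-1)16^m=(m+2)16^m.
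\]
If $m+2$ is a power of $2$, then $m\equiv2\pmod4$ and $|G|_2=2\cdot16^m<|\Sol_G(x)|$. By Lagrange's theorem, $\Sol_G(x)$ is not a subgroup.
\end{proof}

The smallest of these examples is $\PGL_2(7)\wr C_2$, where the solubilizer has $1024$ elements and a Sylow $2$-subgroup has $512$.

\begin{remark}
The quotient $|\Sol_G(X)|/|N_G(\hX)|$ takes every positive integer value, even when $X$ is cyclic and $R(G)=1$.
A $5$-cycle $v$ of $L=\Alt(5)$ gives the value $1$, as it lies in a unique maximal soluble subgroup $D$, of order $10$.
For $m\geq2$, apply Lemma~\ref{lemWr} with $u=1$ and $k=6$, and let $X=\langle x\rangle$. We obtain $|\Sol_G(x)|=60m\cdot10^{m-1}$.

By the claim in the proof of that lemma and by Lemma~\ref{lemHull}(b), we have $X\leqslant1\times D^{m-1}\leqslant\hX$. So $N_G(\hX)$ contains $L\times D^{m-1}=\Sol_G(x)\cap L^m$.
It has no element outside $L^m$, since otherwise it would contain a second factor of $L^m$, contrary to $N_G(\hX)\subseteq\Sol_G(x)$. Hence $N_G(\hX)=L\times D^{m-1}$, and the quotient is $m$.
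\end{remark}

\end{document}
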